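\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Dfi}{Definition}
\newtheorem{Rm}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\vec{\Phi}}
\newcommand{\bH}{\vec{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}
\title{Smooth Area-Constrained Willmore Spheres\\ in Every Homotopy Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\it Mondino and Rivi\`ere represented each nontrivial class in $\pi_2$ of a compact Riemannian manifold by a connected family of possibly branched spheres, which satisfy the area-constrained Willmore equation outside a finite set. We prove that, for a generic metric on any closed manifold of dimension at least three, each such class contains a single smooth immersed sphere which satisfies the equation everywhere. There is one for every sufficiently large Lagrange multiplier. These spheres are close to minimal spheres joined by thin tubes along geodesics. They are obtained by a local min-max argument, in which bubbling is excluded by an explicit energy comparison. For an arbitrary metric and an arbitrary multiplier, we show that every class contains a single unbranched weak immersion which satisfies the equation outside a finite set.}

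\medskip
\noindent{\bf Math. Class.} 49Q10, 53C42, 58E12, 35J35.

\section{Introduction}

Let $(M^m,h)$ be a closed connected Riemannian manifold with $m\geq3$, and let $\tM$ be its universal cover. For an immersion $\bP:\Sp^2\to M$ we denote by $\II$ the second fundamental form, by $\bH=\frac12\operatorname{tr}\II$ the mean curvature, by $A(\bP)$ the area, and by
\[
W(\bP):=\int_{\Sp^2}|\bH|^2\,dvol_g,\qquad g:=\bP^*h,
\]
the \emph{Willmore functional}. The immersion is \emph{area-constrained Willmore} with multiplier $\lambda$ if it is a critical point of $W+\lambda A$. In the notation of \cite{MR} this reads
\begin{equation}\label{EL}
\Delta_\perp\bH+\tilde A(\bH)-2|\bH|^2\bH-\tilde R(\bH)=2\lambda\bH .
\end{equation}
We look for solutions in a prescribed class $\gamma\in\pi_2(M)\cong H_2(\tM)$.

Minimal spheres solve \eqref{EL}. Sacks and Uhlenbeck \cite{SU} showed that they generate $\pi_2(M)$ as a $\pi_1$-module, but an area minimizing sequence in a given class may split into several spheres lying far apart. Mondino and Rivi\`ere \cite[Theorem 6]{MR} obtained a connected representative by minimizing a curvature functional. They proved that every $\gamma\neq0$ is realized by a Lipschitz map whose image is a union of $N$ possibly branched spheres, each of which is smooth and solves \eqref{EL}, with $\lambda=1$, outside a finite set. They asked whether their minimizer has $N=1$.

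The closest other work is that of Chen and Li \cite{CL}. They proved a bubble tree compactness theorem, as did Mondino and Rivi\`ere \cite{MR2}, and obtained a single surface in three cases: for small area, for incompressible surfaces when $\pi_2(M)=0$, and under an assumed strict inequality of Douglas type. The smooth spheres of small area in \cite{CL,LM} are contractible. Later work includes energy quantization \cite{MM} and compactness with free boundary \cite{GWZ}. We know of no earlier result giving a single sphere in an arbitrary class.

Our main theorem removes the bubbling, the branch points and the exceptional set, for a generic metric.

\begin{Th}\label{ThGen}{\bf [One smooth sphere in each class.]}
Let $M$ be a closed manifold of dimension $m\geq3$ and let $0\neq\gamma\in\pi_2(M)$. For every metric $h$ in a $C^\infty$-open and dense set there is $\lambda_0$ such that, for every $\lambda\geq\lambda_0$, the class $\gamma$ contains a smooth non minimal immersion $\bP_\lambda:\Sp^2\to M$ which solves \eqref{EL} at every point.

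In particular, for a residual set of metrics, every nontrivial class of $\pi_2(M)$ contains a continuum of geometrically distinct smooth immersed area-constrained Willmore spheres. \hfill$\Box$
\end{Th}

Genericity is used only to find the following configuration.

\begin{Dfi}\label{DfSk}
A \emph{skeleton} consists of a finite tree with at least one edge, together with the following data.
\begin{itemize}
\item[i)] For each vertex $v$, an oriented strictly stable minimal immersion $S_v:\Sp^2\to\tM$.
\item[ii)] For each edge $e=vw$, a geodesic $c_e:[0,\ell_e]\to\tM$, with $\ell_e>0$, which is a nondegenerate critical point of length among curves from $S_v$ to $S_w$. Its ends, regarded as points of the domains of $S_v$ and $S_w$, are its \emph{feet}.
\end{itemize}
At each vertex the feet of the incident edges must be distinct. If $m=3$ we also require that $(TS_v,c_e'(0))$ and $(TS_w,-c_e'(\ell_e))$ define the same orientation of $\tM$. The \emph{class} of the skeleton is $\sum_v[S_v]$. \hfill$\Box$
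\end{Dfi}

The same sphere or geodesic may occur several times, and the geodesics may have any Morse index.

\begin{Th}\label{ThSk}{\bf [Willmore spheres along a skeleton.]}
Suppose that $(M,h)$ has a skeleton of class $\gamma$, and put $a:=\sum A(S_v)$ and $\ell:=\sum\ell_e$. Then for all sufficiently large $\lambda$ there is a smooth immersion $\bP_\lambda:\Sp^2\to M$ in $\gamma$ which solves \eqref{EL}. As $\lambda\to\infty$ its image converges in Hausdorff distance to the image of the skeleton, and
\[
A(\bP_\lambda)=a+\frac{\pi\ell+o(1)}{\sqrt\lambda},\qquad W(\bP_\lambda)=(\pi\ell+o(1))\sqrt\lambda .
\]
\hfill$\Box$
\end{Th}

If a finite exceptional set is allowed, as it is in \cite{MR}, no hypothesis on the metric or on the multiplier is needed. By a \emph{weak immersion} we mean a map $\bP\in W^{2,2}\cap W^{1,\infty}(\Sp^2,M)$ with $\operatorname{ess\,inf}|d\bP\wedge d\bP|>0$. Thus weak immersions have no branch points.

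\begin{Th}\label{ThAll}{\bf [Arbitrary metrics.]}
For every metric $h$ and every $\lambda\in\R$, each class of $\pi_2(M)$ contains a conformal weak immersion of $\Sp^2$ which is smooth and solves \eqref{EL} outside a finite set. \hfill$\Box$
\end{Th}

\begin{Rm}
For $\lambda=1$, Theorem \ref{ThAll} gives the existence statement of \cite[Theorem 6]{MR} with $N=1$ and with multiplicity one at all exceptional points. Its proof is soft and uses point constraints, an idea found in \cite{CL}. The real difficulty is to obtain the equation at every point. We do not prove this for all metrics or for small $\lambda$. Our spheres are also not claimed to be global minimizers, so the question of \cite{MR} about their particular minimizer is not decided here. \hfill$\Box$
\end{Rm}

We now describe the proof of Theorem \ref{ThSk}. Write $\lambda=1/(4\e^2)$ and
\begin{equation}\label{defE}
E:=\int\big(|\II|^2+\e^{-2}\big)\,dvol_g,\qquad J:=E-2\int\bar K(T\bP)\,dvol_g ,
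\end{equation}
where $\bar K$ is the ambient sectional curvature. On spheres $J=4(W+\lambda A)-8\pi$, by the Gauss equation. A tube of radius $\e$ has energy $4\pi/\e$ per unit length, and this is optimal by Fenchel's theorem. Such tubes, attached to a sheet by a catenoidal neck, are the \emph{tethers} of membrane physics \cite{DJP,PHG}.

Near the skeleton we maximize $J$ over a finite dimensional family of diffeomorphisms, which accounts for the index of the geodesics, and then we minimize. This follows the local min-max constructions of White \cite{W1} and Marques and Neves \cite{MN}. Loss of compactness would concentrate at least $4\pi$ of $\int|\II|^2$ at a point, and at least $8\pi$ if $m=3$. The total energy is unbounded as $\e\to0$, so we localize by cutting and pasting, in the spirit of Simon \cite{Si}. The decisive estimate concerns the junction between a sheet and a tube. We do not know the optimal junction, but we give a lower bound and an explicit competitor which differ by less than $7\pi/2<4\pi$.

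Section \ref{SecSlice} contains the slicing estimates and this comparison. Section \ref{SecApr} describes almost minimizers, and Section \ref{SecConc} excludes concentration. Section \ref{SecGen} constructs skeletons, and Section \ref{SecEx} proves the theorems. The Appendix contains a flattening lemma and a compactness lemma.

\begin{center}{\bf Notations and conventions}\end{center}
We put $\Lambda:=\log(1/\e)$, and
\[
\vartheta_3:=8\pi,\qquad \vartheta_m:=4\pi\quad(m\geq4).
\]
Constants $c,C>0$ do not depend on $\e$. Subsets and components of an immersed surface are understood in its domain, so integrals count multiplicity. The oriented unit tangent $2$-vector is $\xi$. The ambient derivative is $D$, and $\nabla$ is the derivative along the surface. Surfaces which are $C^1$ and piecewise smooth are smoothed without mention, since this changes the energy arbitrarily little. Numbered references follow the arXiv versions where these are listed.

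\section{Slicing estimates and comparison surfaces}\label{SecSlice}

\subsection{The energy of a level curve}

Let $\Sigma$ be a surface immersed in a fixed compact region, and let $u$ be a smooth ambient function with $|Du|=1$. On a regular level $\Gamma_t$ of $u|_\Sigma$, let $T$ be the unit tangent and put $\kappa:=D_TT$, $\sigma:=|\nabla u|$ and $\nu:=\nabla u/\sigma$. We set
\[
\mathsf e(\Gamma):=\int_\Gamma\frac{|\II|^2+\e^{-2}}{\sigma}\,dl .
\]
The coarea formula gives $E(\Sigma)\geq\int\mathsf e(\Gamma_t)\,dt$. The next lemma is a classical use of Fenchel's theorem. For the much harder sharp diameter bounds in terms of $\bH$ alone, see \cite{To,Mi}.

\begin{Lm}\label{LmF}
{\rm (i)} If $|D^2u|\leq b$ with $b\geq1$, every closed regular level curve satisfies $\mathsf e(\Gamma)\geq4\pi/\e-Cb$. For linear $u$ in $\R^m$ it satisfies $\mathsf e(\Gamma)\geq4\pi/\e$.

{\rm (ii)} Let $\Sigma$ be compact and connected, with boundary length $L$ and extrinsic diameter at least $r$, where $r$ is less than a fixed small radius. Then $E(\Sigma)\geq4\pi(r-L)/\e-C\Lambda$. \hfill$\Box$
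\end{Lm}

\begin{proof}
First let $u$ be linear and $\e=1$, and denote by $V^\circ$ the component of a vector $V$ orthogonal to $Du$. We have $\kappa=\kappa^\circ$, $|\nu^\circ|^2=1-\sigma^2$ and $\II(T,T)=\kappa-\langle\kappa,\nu\rangle\nu$. Hence
\begin{equation}\label{defd}
\begin{gathered}
|\II|^2+1=2\sigma|\kappa|+\mathsf d,\\
\mathsf d:=(\sigma|\kappa|-1)^2+|\kappa\wedge\nu^\circ|^2+2|\II(T,\nu)|^2+|\II(\nu,\nu)|^2 .
\end{gathered}
\end{equation}
Fenchel's inequality $\int_\Gamma|\kappa|\geq2\pi$ proves the Euclidean statement.

In general $|\langle\kappa,Du\rangle|\leq b$, so the same computation gives $|\II|\geq\sigma|\kappa|-2b$. An isometric embedding in a Euclidean space gives $\int_\Gamma(|\kappa|+C)\geq2\pi$. Since $|\II|^2+\e^{-2}\geq2|\II|/\e$ and $\int_\Gamma\sigma^{-1}\leq\e^2\mathsf e(\Gamma)$, we get $(1+Cb\e)\mathsf e(\Gamma)\geq4\pi/\e$. This proves (i).

For (ii), slice by the distance from one end of a diameter, using the levels $t\geq\e$, on which $b=C/t$. The levels which meet $\partial\Sigma$ have measure at most $L$.
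\end{proof}

In the rest of this section we work in $\R^m$ with $\e=1$, and we consider sequences of surfaces. A closed curve on $\Sigma$ is \emph{round} if, after rigid motions, it converges in $W^{2,2}$ to a cross section of the unit circular cylinder, and the tangent planes along it converge in $W^{1,2}$ to those of the cylinder. A round curve has a centre and an axis, both defined up to $o(1)$.

The quantity $\mathsf d$ also vanishes along certain circles on cones. Thus near equality on one level does not imply that the level is round, and we have to use a long slab.

\begin{Lm}\label{LmR}
Let $u$ be linear and let $\tau\to\infty$. Let $\Sigma\subset\{0\leq u\leq\tau\}$ be compact and connected, bounded by one curve in $\{u=0\}$ and one in $\{u=\tau\}$, both of length at most $5\pi$. Assume $E(\Sigma)\leq4\pi\tau+\tau^{-2}$. Then, outside a set of levels of measure $o(\tau)$, each $\Gamma_t$ is a single round curve with axis $Du$, along which $\II$ converges in $L^2$ to the second fundamental form of the cylinder. \hfill$\Box$
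\end{Lm}

\begin{proof}
Put $\mathsf d:=|\II|^2+1$ on the critical set of $u$. Then $\int_\Sigma\mathsf d\leq\tau^{-2}$ and $\int_0^\tau(\mathsf e(\Gamma_t)-4\pi)\,dt\leq\tau^{-2}$. Slicing in all other directions shows that $\Sigma$ has diameter at most $\tau+C$. Take the origin on the first boundary curve. Then the position vector satisfies $|x^\circ|\leq C\tau$ on $\Sigma$ and $|x^\circ|\leq C\sqrt\tau$ on $\partial\Sigma$. The divergence theorem gives
\[
\int_\Sigma\big(2-\sigma^2+2\langle\bH,x^\circ\rangle\big)=O(\sqrt\tau).
\]
By \eqref{defd}, we have $2\bH^\circ=\sigma^2\kappa+O(\sqrt{\mathsf d})$ and $|T\sigma|=|\langle\II(T,\nu),Du\rangle|\leq\sqrt{\mathsf d}$. Integration by parts on each level yields
\[
\int_\Sigma\sigma^2\langle\kappa,x^\circ\rangle=\int dt\int_{\Gamma_t}\sigma\langle\kappa,x^\circ\rangle\,dl=-\int_\Sigma\sigma^2+O\Big(\tau\int_\Sigma\sqrt{\mathsf d}\Big).
\]
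Since $\int\sqrt{\mathsf d}\leq C\tau^{-1/2}$, we conclude that $\int_\Sigma(1-\sigma^2)\leq C\sqrt\tau$.

Outside a set of levels of measure $o(\tau)$ we therefore have $\mathsf e(\Gamma_t)\to4\pi$ and $\int_{\Gamma_t}(\sigma^{-1}-\sigma)\to0$. Such a level is connected, and it satisfies $\int\mathsf d/\sigma\to0$ and $\int|\kappa|\to2\pi$. It follows that $\int\sigma^{-1}$, $\int\sigma$ and the length all tend to $2\pi$. As $\sigma$ is bounded in $W^{1,2}(\Gamma_t)$, it tends uniformly to $1$. Hence $\int|\kappa|^2\to2\pi$.

A closed curve of length $2\pi$ with $\int|\kappa|^2\leq2\pi$ is a unit circle. So the curves converge to a circle, strongly in $W^{2,2}$ because the norms converge. The remaining assertions follow from $\nu\to Du$ and $\int_{\Gamma_t}\mathsf d\to0$.
\end{proof}

\subsection{Sheets, tubes and junctions}

Write points of $\R^m$ as $(x,y)\in\R^2\times\R^{m-2}$, and let $\xi_0$ be the oriented $x$-plane. Consider a boundary curve of $\Sigma$ which is a positively oriented graph $y=\psi(x)$ over the circle $|x|=\rho$, where $\rho\to\infty$. Suppose that the tangent planes along it are the positively oriented graphs of linear maps $p(x)$. We call the curve \emph{flat} if $\|\psi\|_{W^{2,2}}+\|p\|_{W^{1,2}}\to0$, the norms being taken with respect to arc length.

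We consider three kinds of compact connected oriented surfaces.
\begin{itemize}
\item A \emph{sheet} is bounded by one flat curve.
\item A \emph{tube} is bounded by two round curves whose centres are at distance $\tau\to\infty$. The inner conormal of each points, up to $o(1)$, towards the centre of the other.
\item A \emph{junction} is bounded by a flat curve and a round curve. The latter has centre $(0,\tau\mathbf e)$ and inner conormal $-\mathbf e+o(1)$, where $\mathbf e\in\R^{m-2}$ is a unit vector and $\tau/\log\rho\to\infty$.
\end{itemize}

\begin{Lm}\label{LmC}{\bf [Comparison surfaces.]}
Let $\Sigma$ be a sheet, a tube or a junction. Let $B$ be a ball whose radius tends to zero, and put $\beta:=\int_{\Sigma\cap B}|\II|^2$. There is an immersed disc or annulus $\Sigma'$, with the same boundary curves and conormals, such that
\[
E(\Sigma')\leq E(\Sigma)-\beta+\frac{7\pi}{2}+o(1).
\]
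For sheets and junctions, $\Sigma'$ lies over $\{|x|\leq\rho\}$, and $\int_{\Sigma'}(|\II|^2+|\xi-\xi_0|^2)$ is $o(1)$ and $O(\tau)$ respectively. If $m\geq4$, then $\Sigma'$ can be oriented so that it has the same oriented boundary as $\Sigma$. \hfill$\Box$
\end{Lm}

For $m=3$, we call a tube or a junction \emph{twisted} if the last assertion fails for the surface $\Sigma'$ constructed below.

\begin{proof}
We use two elementary constructions.

First, Cauchy data which are $o(1)$ in $W^{2,2}\times W^{1,2}$ extend to a collar of width one with $W^{5/2,2}$ norm $o(1)$. The extension is thus $o(1)$ in $C^1\cap W^{2,2}$, uniformly in $\rho$. So a flat or round curve can be joined to an exact model at an additional cost $o(1)$.

Second, over a length $\tau$ the cross section of a unit cylinder can be turned by any rotation in $SO(m-1)$ at a cost $O(1/\tau)$. Indeed, the energy per unit length is a smooth function of the first two derivatives of the rotation, and it is even in the first, so it equals $4\pi+O(\tau^{-2})$. For $m\geq4$ this group is transitive on oriented $2$-planes, which gives the assertion on orientations.

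\emph{Sheets and tubes.} A sheet has $E\geq\pi\rho^2+\beta$, and we compare it with the flat disc. For a tube we slice along the line joining the centres, and we discard the levels which meet $B$. This gives $E\geq4\pi\tau+\beta-o(1)$, and we compare with a cylinder.

\emph{Junctions: the lower bound.} Put $P(\rho):=\int_2^\rho\sqrt{r^2-4}\,dr$. We claim that
\begin{equation}\label{lowJ}
E(\Sigma)\geq4\pi\tau+2\pi P(\rho)+\beta-o(1).
\end{equation}
Slice by $u=\langle y,\mathbf e\rangle$. After a small perturbation its critical set has measure zero. With $j:=\langle\xi,\xi_0\rangle$, define
\[
\alpha(t):=\pi\rho^2-\int_{\{u\leq t\}}j,\qquad \mathcal G(\alpha):=\int_{4\pi}^{\max(\alpha,4\pi)}\sqrt{1-4\pi/s}\,ds .
\]
Then $\alpha$ is absolutely continuous. Moreover $\mathcal G(\alpha(-\infty))=2\pi P(\rho)$, and $\mathcal G(\alpha(+\infty))=0$ because $|\alpha(+\infty)|\leq\pi+o(1)$. Let $L(t)$ be the length of $\Gamma_t$. Since $\sigma^2+j^2\leq1$, for almost every $t$ we have
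\begin{equation}\label{dens}
\int_{\Gamma_t}\sigma^{-1}\geq\sqrt{L^2+\alpha'^2}\geq|(\mathcal G\circ\alpha)'| .
\end{equation}

For $o(1)<t<\tau-o(1)$ the level is a nonempty union of closed curves, whose projections enclose the signed area $\alpha(t)$. The isoperimetric inequality gives $L^2\geq4\pi\alpha$. If $\alpha(t)\geq4\pi$, the Cauchy--Schwarz inequality then gives
\[
\sqrt{L^2+\alpha'^2}\geq4\pi+\sqrt{1-4\pi/\alpha}\;|\alpha'| .
\]
If $\alpha(t)<4\pi$, we use Lemma \ref{LmF}. In both cases $\mathsf e(\Gamma_t)\geq4\pi+|(\mathcal G\circ\alpha)'|$. On the remaining levels, and on those which meet $B$, we use only the area bound \eqref{dens}. Integration in $t$ proves \eqref{lowJ}.

\emph{Junctions: the competitor.} We take a surface of revolution. Let $r$ be its radius, and let $\theta$ be the angle of its profile with the $x$-plane. We follow the catenoid $r\sin\theta=2$ from $r=\rho$ to $r=4$, then the circular arc
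\[
r=7-6\sin\theta,\qquad \pi/6\leq\theta\leq\pi/2,
\]
and then the unit cylinder up to height $\tau$. This profile is $C^1$, and the outer boundary is flat in the above sense.

On each part we compute the energy minus $4\pi$ times the height. The cylinder gives zero. The catenoid gives $2\pi(P(\rho)-P(4))$ from the area and $2\pi(2-\sqrt3)$ from $|\II|^2$. The total energy is therefore $4\pi\tau+2\pi P(\rho)+2\pi\Theta$, where
\begin{align*}
\Theta&=\int_{\pi/6}^{\pi/2}\Big(\frac{37}{6}\,r+\frac{6\sin^2\theta}{r}-12\sin\theta\Big)d\theta+2-\sqrt3-P(4)\\
&=14\pi-30\sqrt3+2+2\log(2+\sqrt3)+\frac{49}{3\sqrt{13}}\arctan\sqrt{\frac{13}{3}}\\
&=1.7417\ldots<\frac74 .
\end{align*}
The two constructions above adjust this surface to the given boundary. Comparison with \eqref{lowJ} finishes the proof.
\end{proof}

\section{A priori geometric estimates near a skeleton}\label{SecApr}

Fix a skeleton. Glue thin normal disc bundles of the $S_v$ to thin solid tubes around the $c_e$, identifying them near the feet by means of their maps to $\tM$. This gives a manifold $\mathcal N$ with a local diffeomorphism to $\tM$, and we pull back the metric. In $\mathcal N$ the spheres and the geodesics are embedded, and they meet only at the feet. Call their union $X$, and let $\mathcal N_\eta$ be its open $\eta$-neighbourhood. We put
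\[
\cU_\eta:=\Big\{\text{smooth immersions }\bP:\Sp^2\to\mathcal N_\eta\ \text{homologous to }\sum[S_v]\Big\},
\]
\[
a_v:=A(S_v),\qquad u_v:=\operatorname{dist}(\cdot,S_v),\qquad G_\e:=\frac a{\e^2}+\frac{4\pi\ell}\e .
\]

\subsection{A lower bound with remainder}

Near $S_v$, let $\pi_v$ be the nearest point projection, and let $\xi_0$ be the parallel transport of $TS_v$ along normal geodesics. Define
\[
\Exc(\Sigma):=\int_\Sigma\big(u_v^2+|\xi-\xi_0|^2\big).
\]

\begin{Lm}\label{LmS}
There are $r_1,c>0$ such that every closed oriented Lipschitz surface $\Sigma\subset\{u_v<r_1\}$ homologous to $S_v$ satisfies $A(\Sigma)\geq a_v+c\Exc(\Sigma)$. \hfill$\Box$
\end{Lm}

\begin{proof}
By \cite[Theorem 2]{W1}, a closed embedded strictly stable minimal surface minimizes area in its homology class within some neighbourhood. For small $c'>0$, the sphere $S_v$ is still minimal and strictly stable for the metric $(1-c'u_v^2)h$. Hence $A(\Sigma)-a_v\geq c'\int_\Sigma u_v^2$. On the other hand, minimality gives
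\begin{equation}\label{cal}
1-\pi_v^*vol_{S_v}(\xi)=\tfrac12|\xi-\xi_0|^2+O(u_v^2),
\end{equation}
and the integral of the left side is $A(\Sigma)-a_v$. The two estimates together prove the lemma.
\end{proof}

We take $r_1$ small compared with the injectivity radius, the normal injectivity radii and the $\ell_e$. A \emph{system of gates} is a finite family of small geodesic $(m-1)$-discs, orthogonal to the $c_e$, which divide them into segments shorter than $r_1/2$. Let $z$ be a choice of one point on each gate, with $z=0$ denoting the centres. If $z_1,\dots,z_n$ are the points along $e=vw$, we put
\[
\ell(z):=\sum_e\Big(u_v(z_1)+\sum_{i<n}d(z_i,z_{i+1})+u_w(z_n)\Big).
\]
By the usual broken geodesic reduction, $z=0$ is a nondegenerate critical point, with $\ell(0)=\ell$. Its index $k$ is the sum of the indices of the $c_e$.

We fix two disjoint systems of gates, and a radius $r_0$ much smaller than all distances between their gates and the feet. We also fix points $b_v\in S_v$ which are not feet. Given $\bP\in\cU_\eta$, a \emph{connecting path} for $e=vw$ is a path in $\Sp^2$ with two properties. Its ends are mapped within distance $2\eta$ of $b_v$ and $b_w$. Each of its subarcs has length at most twice the distance between its ends, both measured in $\bP^*h$.

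\begin{Prop}\label{PrL}
Fix $C_0$, let $\eta\ll r_0$ be small, and then let $\e$ be small. Let $\bP\in\cU_\eta$ satisfy $J(\bP)\leq G_\e+C_0$. Choose connecting paths, and let $z$ be any choice of points at which they cross the gates of their edges, for one of the two systems. Then
\[
J(\bP)\geq\frac a{\e^2}+\frac{4\pi\ell(z)}\e+c\,\cD-C\Lambda ,
\]
where $\cD\geq0$ is the remainder defined in \eqref{defD} below. \hfill$\Box$
\end{Prop}

\begin{proof}
The hypothesis gives $A(\bP)\leq a+C\e$ and $|J-E|\leq C$. Let $L_v(t)$ be the length of the level $\{u_v=t\}$ of the surface.

\emph{Step 1: there are short levels.} The projection $\pi_v$ has degree one over $S_v$, outside discs of radius $C\eta$ about the feet. So the area $\mathsf m(t)$ outside $\bigcup_v\{u_v<t\}$ satisfies $\mathsf m(r_1/4)\leq C\eta$. For $r_1/4<t<r_1/2$, close up each $\{u_v<t\}$ by cones over its boundary curves. Lemma \ref{LmS} gives
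\[
\mathsf m(t)\leq C\e+C\Big(\sum_vL_v(t)\Big)^2\leq C\e+C\,\mathsf m'(t)^2 .
\]
If the curves are too long to be coned off in $\{u_v<r_1\}$, this inequality is trivial. Thus $\sqrt{\mathsf m}$ decreases at a definite rate as long as $\mathsf m>2C\e$. For small $\eta$ we obtain $\mathsf m(3r_1/8)\leq2C\e$. Hence $\sum L_v(t)\leq C\e$ for some regular $t\in(3r_1/8,r_1/2)$.

\emph{Step 2: the lowest short level.} Let $R$ be a large constant. The constants $c,C$ in this step do not depend on $R$. Let $s_v$ be the least $s\geq\e$ for which $\{s<u_v<r_1/2\}$ has area at most $a_v/4$. Among the regular values $t\geq s_v$ with $L_v(t)\leq R\e$, choose $t_v<r_1/2$ within $\e$ of the infimum. Put
\[
\Sigma_v^-:=\{u_v<t_v\},\qquad \mathcal X_v:=\Exc(\Sigma_v^-),
\]
and let $\Sigma^+$ be the complement of the $\Sigma_v^-$. Closing $\Sigma_v^-$ by cones gives a cycle of degree one over $S_v$, because the parts removed and added have too little area to cover $S_v$. Hence
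\begin{equation}\label{areav}
A(\Sigma_v^-)\geq a_v+c\mathcal X_v-CR^2\e^2 .
\end{equation}
In particular $A(\Sigma^+)+\sum\mathcal X_v\leq C\e$. Chebyshev's inequality then gives $s_v\leq\e+C\sqrt{\mathcal X_v}$.

For almost every $s\in(s_v,t_v-\e)$ we have $L_v(s)>R\e$. Let $\mathsf m_v(s)$ be the area of $\{s<u_v<t_v\}$. By \eqref{cal}, it differs by at most $C\mathcal X_v$ from the signed projected area of this set. The latter has absolute value at most $a_v/2$. So the isoperimetric inequality on $S_v$ gives $\mathsf m_v(s)\leq CL_v(s)^2+C\mathcal X_v$. Also $|\nabla u_v|\leq C|\xi-\xi_0|$. Integrating over $\{s_v<u_v<t_v-\e\}$, we find
\begin{align*}
t_v-\e-s_v\leq\int\frac{|\nabla u_v|}{L_v(u_v)}
&\leq C\mathcal X_v^{1/2}\Big(\int_0^{a_v}\frac{d\mathsf m}{\max(R^2\e^2,\mathsf m-C\mathcal X_v)}\Big)^{1/2}\\
&\leq C\mathcal X_v^{1/2}\Big(\frac{\mathcal X_v}{R^2\e^2}+\Lambda\Big)^{1/2}.
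\end{align*}
Consequently
\begin{equation}\label{tv}
\frac{t_v}\e\leq\frac CR\,\frac{\mathcal X_v}{\e^2}+CR\Lambda .
\end{equation}
In particular $t_v<\eta$ if $R$ is large.

\emph{Step 3: slicing along the edges.} Along $e=vw$ we use three families of levels $\Gamma_t$:
\begin{itemize}
\item[(S1)] the levels $t_v<t<u_v(z_1)-r_0$ of $u_v$, and likewise at $w$;
\item[(S2)] the levels $r_0<t<d(z_i,z_{i+1})-r_0$ of $d(z_i,\cdot)$, on the side of $z_{i+1}$;
\item[(S3)] the levels $4\pi\e<t<r_0$ of $d(z_i,\cdot)$.
\end{itemize}
They sweep out disjoint regions. Put $\mathsf n=1$ for (S1) and (S2), and $\mathsf n=2$ for (S3). We claim that
\begin{equation}\label{lev}
\mathsf e(\Gamma_t)\geq\frac{4\pi\mathsf n}\e-\frac Ct .
\end{equation}

In (S2), and in (S1) for $t>2\eta$, we take the part of the level in the solid tube around $c_e$. It is nonempty, so Lemma \ref{LmF} applies. In (S3), follow the connecting path from $z_i$ in both directions. It meets $\Gamma_t$ at two points whose intrinsic distance is at least $t$. Either they lie on different components, and Lemma \ref{LmF} applies to each, or $\Gamma_t$ has length at least $2t$, and then $\mathsf e(\Gamma_t)\geq2t/\e^2\geq8\pi/\e$.

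It remains to distribute the low levels of $u_v$ among the edges at $v$. Choose a regular $t'\in(2\eta,3\eta)$ with $L_v(t')\leq C\e/\eta$. By \eqref{areav} and the cases of \eqref{lev} already proved, the set $\mathcal B_v:=\{t_v<u_v<t'\}$ has energy at most $C\eta/\e$. By Lemma \ref{LmF}(ii), its components have diameter at most $C\eta$. These last two constants do not depend on $\eta$ or $R$.

Assign to $e$ the components of $\mathcal B_v$ which come within $10\eta$ of its foot. No component is assigned to two edges. Consider the last subarc of the connecting path in $\mathcal B_v$ before it first reaches the level $t'$ in the solid tube around $c_e$. This subarc has diameter at most $C\eta$. So it cannot start near $b_v$ or near another foot, and it must start on the level $t_v$. Thus every intermediate level has a component assigned to $e$, and \eqref{lev} follows.

\emph{Step 4: conclusion.} Let $\Sigma^0$ be the part of $\Sigma^+$ not covered by the regular levels above. Define
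\begin{equation}\label{defD}
\cD:=\sum_v\Big(\int_{\Sigma_v^-}|\II|^2+\frac{\mathcal X_v}{\e^2}\Big)+\sum\int\Big|\mathsf e(\Gamma_t)-\frac{4\pi\mathsf n}\e\Big|\,dt+E(\Sigma^0),
\end{equation}
where the second sum runs over all the families. Their parameter intervals, weighted by $\mathsf n$, have total length $\ell(z)-O(\sum t_v)$. Thus \eqref{areav} and \eqref{lev} give
\[
E(\bP)\geq\frac a{\e^2}+\frac{4\pi\ell(z)}\e+c\,\cD-C\sum_v\frac{t_v}\e-C\Lambda .
\]
For large $R$, the terms $t_v/\e$ are absorbed by means of \eqref{tv}.
\end{proof}

We call the families (S1) and (S2) \emph{strands}. The balls used in (S3) for one system of gates are covered by the strands of the other system.

\subsection{The min-max functional}

Choose smooth normal fields $V_1,\dots,V_k$ along $\bigcup c_e$, tangent to the spheres at the feet, which span a maximal negative subspace of the index form. Extend them to vector fields supported near $\bigcup c_e$ and away from the $b_v$, tangent to the spheres and to all the gates, and such that
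\begin{equation}\label{skew}
\langle D_YV_i,Y\rangle=0\quad\text{along }c_e,\ \text{for all }Y\perp c_e' .
\end{equation}
Such extensions exist. Away from the feet, take $V_i$ constant on the normal discs in Fermi coordinates. At a foot, start with an extension tangent to $S_v$ whose intrinsic derivative on $S_v$ vanishes at that point. Then \eqref{skew} holds there for $Y\in TS_v$. The rest of \eqref{skew} is arranged by a correction which is linear in the transverse variables and vanishes on $S_v$. A cut-off along $c_e$ joins the two extensions.

For $q\in\R^k$, let $\varphi_q$ be the time one flow of $\sum q_iV_i$. Given a $2$-plane $\Pi\perp c_e'(t)$, consider a unit length of the unit cylinder with axis $c_e'(t)$ and cross section in $\Pi$. Let $f(q,t,\Pi)$ be the Euclidean energy, with $\e=1$, of its image under the linear map $d\varphi_q$. By \eqref{skew}, this image lies on a cylinder over an ellipse with semiaxes $1+O(|q|^2)$. The unit circle minimizes $\int(|\kappa|^2+1)\,dl$, so the smooth function $f$ satisfies
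\[
f(q,t,\Pi)=4\pi|d\varphi_q\,c_e'(t)|+O(|q|^4).
\]
We can therefore fix $\delta,q_0>0$ such that, for every choice of planes $\Pi(t)$,
\begin{equation}\label{conc}
\operatorname{Hess}_q\Big(\sum_e\int_0^{\ell_e}f(q,t,\Pi(t))\,dt+\delta|q|^2\Big)\leq-2\delta\,\mathrm{Id}\qquad\text{for }|q|\leq q_0 .
\end{equation}
The function in parentheses has a critical point at $q=0$, with value $4\pi\ell$.

Now fix $\eta\ll q_0$ and define
\[
F(\bP,q):=J(\varphi_q\circ\bP)+\frac{\delta|q|^2}\e,\qquad \hat J(\bP):=\max_{|q|\leq q_0}F(\bP,q),\qquad \mu_\e:=\inf_{\cU_\eta}\hat J .
\]
If $k=0$, then simply $\hat J=J$.

To bound $\mu_\e$, join the spheres by tubes of radius $\e$ along the $c_e$, using necks of a fixed shape at scale $\e$. For $m\geq4$ the orientations are matched by turning the cross sections. For $m=3$ they match by Definition \ref{DfSk}. Since $\varphi_q$ preserves each $S_v$, this surface satisfies
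\[
J(\varphi_q\circ\bP)=\frac a{\e^2}+\frac1\e\sum_e\int f\,dt+O(1).
\]
By \eqref{conc}, there is a constant $C_0$ such that $\mu_\e\leq G_\e+C_0-1$. We call $\bP\in\cU_\eta$ \emph{low} if $\hat J(\bP)\leq G_\e+C_0$.

\begin{Prop}\label{PrS}
The following hold, uniformly for low immersions, as $\e\to0$.
\begin{itemize}
\item[{\rm (i)}] We have $J(\bP)\geq G_\e-C\Lambda$. For both systems of gates, $\cD\leq C\Lambda$ and $t_v\leq C\e\Lambda$.
\item[{\rm (ii)}] The image of $\bP$ converges to $X$ in Hausdorff distance.
\item[{\rm (iii)}] In a strand, take an interval of levels of length $\e\Lambda^5$ lying above $\e\Lambda^5$. All but a fraction $o(1)$ of its levels satisfy, after dilation by $1/\e$, the conclusion of Lemma \ref{LmR}.
\item[{\rm (iv)}] $\operatorname{Hess}_qF(\bP,q)\leq-(\delta/\e)\,\mathrm{Id}$ for $|q|\leq q_0$. The unique maximum point $q_*$ satisfies $|q_*|^2\leq C\e\Lambda$. \hfill$\Box$
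\end{itemize}
\end{Prop}

\begin{proof}
(i) As connecting paths we take shortest paths between points of the surface lying over the $b_v$. Let $z$ be any choice of crossing points. The Hessian of $\ell(\cdot)$ is negative definite on the $k$-dimensional space spanned by the values of the $V_i$ at the gates. So it is positive definite on the complement $Z_+$ orthogonal to this space for the Hessian. By the implicit function theorem, there is $q=O(\eta)$ with $\varphi_q(z)\in Z_+$.

Apply Proposition \ref{PrL} to $\varphi_q\circ\bP\in\cU_{C\eta}$, with the same paths. This gives
\[
G_\e+C_0\geq F(\bP,q)\geq G_\e+\frac{c|\varphi_q(z)|^2+\delta|q|^2}\e-C\Lambda .
\]
Hence $|z|^2\leq C\e\Lambda$, and so $\ell(z)\geq\ell-C\e\Lambda$. Now Proposition \ref{PrL} for $\bP$ itself, together with \eqref{tv}, gives (i).

(ii) Along a subsequence, the measures $\frac\e{4\pi}E|_{\Sigma^+}$ converge to a measure $\mu$ on $\mathcal N$ of mass at most $\ell$. Let $x\notin\bigcup S_v$ be a limit of points of the surfaces. Slicing by distance gives $\mu(\overline B_r(x))\geq r$ for small $r$. If $x$ lies in the Hausdorff limit $K$ of the connecting paths, the argument for (S3) gives $\mu(\overline B_r(x))\geq2r$. By the density comparison theorem, $\mu\geq\mathcal H^1$ on $K\setminus\bigcup S_v$.

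In (i) the crossing points were arbitrary, so all of them converge to the centres of the gates. Between two consecutive gates, $K$ thus contains a continuum joining their centres. It also contains continua joining the extreme centres to the spheres. Each has length at least that of the corresponding segment of $c_e$, with equality only for the segment. Hence $\mu$ is the length measure on $\bigcup c_e$, and every limit point of the surfaces lies in $X$. The converse inclusion follows from the degree condition and connectedness.

(iii) We dilate by $1/\e$. By (i), the levels of the strand with $\mathsf e>5\pi$ have measure at most $C\Lambda$. The other levels are single curves of length at most $5\pi$. Divide the strand into slabs of height $\Lambda$. By averaging over translations of this division, we may assume that at most $C$ dividing levels have $\mathsf e>5\pi$. Also, at most $C\Lambda^3$ slabs have energy greater than $4\pi\Lambda+\frac12\Lambda^{-2}$. We discard the slabs affected by either defect. Their total height is $O(\Lambda^4)$.

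Each remaining slab is connected, and has diameter $O(\Lambda)$ by Lemma \ref{LmF}(ii). Near it, the slicing function $u$ satisfies $|D^2u|\leq C\Lambda^{-5}$. So there is a chart in which $u$ is a coordinate, the metric is Euclidean up to $O(\Lambda^{-4})$, and the Christoffel symbols are $O(\Lambda^{-5})$. Passing to the Euclidean metric changes the energy by $O(\Lambda^{-3})$. Thus Lemma \ref{LmR} applies with $\tau=\Lambda$.

(iv) Consider the integrand of $J(\varphi_q\circ\bP)$ and its first two derivatives in $q$. Each is a polynomial of degree two in the second fundamental form of $\bP$, plus a multiple of $\e^{-2}$. The coefficients depend smoothly on $q$, the point and $\xi$.

Let $\hat\Sigma_v$ be $\Sigma_v^-$ closed up by cones. Then
\[
A(\varphi_q\hat\Sigma_v)-a_v=\int_{\hat\Sigma_v}\big(|d\varphi_q\xi|-(\pi_v\circ\varphi_q)^*vol_{S_v}(\xi)\big).
\]
By \eqref{cal}, for every $q$ this integrand vanishes to second order on the tangent planes of $S_v$. The same is therefore true of its $q$-derivatives, whose integrals are $O(\e^2\Lambda)$ by (i). Hence $\Sigma_v^-$ contributes $O(\Lambda)$ to the Hessian of $F$.

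On $\Sigma^+$, the levels not covered by (iii) carry energy $o(1/\e)$. Away from the feet, the axes of the round levels converge to $\pm c_e'$ by (ii). On each such level, $\e$ times the energy density therefore differs by $o(1)$, in $C^2$ with respect to $q$, from some $f(q,t,\Pi)$. The part of $\Sigma^+$ within distance $r$ of the feet has energy at most $(Cr+o(1))/\e$. We integrate over the strands of the two systems, using a partition of unity along the edges, and let $r\to0$. The Hessian bound then follows from \eqref{conc}.

Finally, concavity gives
\begin{equation}\label{drop}
F(\bP,q)\leq\hat J(\bP)-\frac\delta{2\e}|q-q_*|^2 .
\end{equation}
Taking $q=0$ and using (i), we obtain the bound on $q_*$.
\end{proof}

\section{Absence of curvature concentration}\label{SecConc}

\begin{Prop}\label{PrC}
Let $\e\to0$ and let $\bP=\bP_\e$ be low. Suppose that there are balls $B$ of radius $\e^2$ with
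\[
\int_{\bP^{-1}(B)}|\II|^2\geq\vartheta_m-o(1).
\]
Then there are $\bP'\in\cU_\eta$ such that $\hat J(\bP')\leq\hat J(\bP)-\pi/2+o(1)$. \hfill$\Box$
\end{Prop}

\begin{proof}
In Steps 1--3 we dilate by $1/\e$, and we put $Q:=\Lambda^5$. All pieces to be replaced have diameter and energy bounded by a power of $\Lambda$. In normal or Fermi coordinates we may therefore use the Euclidean metric on them, and neglect $\bar K$, at a cost $o(1)$.

\emph{Step 1: cutting the edges into tubes.} A component of $\mathcal B_v$ assigned to no edge touches the level $t_v$ and has energy $O(\Lambda)$. By Lemma \ref{LmF}(ii), it stays below height $C\Lambda$. So above that height, a level of a strand is an entire cross section of the surface along its edge.

By Proposition \ref{PrS}(iii), we can choose a chain of round levels along each edge, avoiding $B$. We take the first and the last at height between $Q$ and $3Q$ above the spheres, and we space consecutive ones by an amount comparable to $Q$. We use the strands of the first system, except near its gates, where we use those of the second.

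These curves cut $\Sp^2$ into one piece $\Sigma_v$ for each vertex and one piece between any two consecutive curves. The number of pieces exceeds the number of curves by one. By the Jordan curve theorem, every piece is connected.

The pieces between consecutive curves are tubes in the sense of Section \ref{SecSlice}. Indeed, if the two levels differ by $s$, the piece has energy $(4\pi+o(1))s$. Slicing along the line joining the centres shows that their distance is at most $(1+o(1))s$. Since $|D^2u|\leq C/Q$, this line has direction $Du+o(1)$ at both ends. The same argument applies where we switch systems, because there the gradients of both slicing functions are $\pm c_e'+o(1)$.

\emph{Step 2: cutting out junctions and sheets.} By Proposition \ref{PrS}(i),
\begin{equation}\label{excQ}
\int_{\Sigma_v}\big(|\II|^2+|\xi-\xi_0|^2\big)\leq CQ,
\end{equation}
and the part of $\Sigma_v$ above height $C\Lambda$ has area at most $CQ$. Take Fermi coordinates $(x,y)$ for $S_v$. For a junction, we centre them below the centre of a boundary curve of $\Sigma_v$, and we consider radii $\rho\in[2Q^4,4Q^4]$. If $B$ meets $\Sigma_v$ at horizontal distance more than $Q^4$ from all these centres, we also cut out a sheet. For this we centre the coordinates below $B$ and consider $\rho\in[Q^4/4,Q^4/2]$.

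By the coarea formula, there is a regular value $\rho$ for which $\Gamma:=\Sigma_v\cap\{|x|=\rho\}$ satisfies
\[
\int_\Gamma\frac{|\II|^2+|\xi-\xi_0|^2}{|\nabla|x||}\,dl\leq C\omega^2,\qquad\omega^2:=\frac Q\rho .
\]
We may also require that $\Gamma$ contain a point with $|y|\leq C\Lambda$.

We claim that $\xi=\xi_0+o(1)$ uniformly on $\Gamma$. On a component of length at least one, this follows from the Sobolev inequality. On a shorter component, $\xi$ oscillates by $O(\omega)$. If $|\xi-\xi_0|\geq c$ on such a component, then its energy $\mathsf e$ is $O(\omega^2)$, which contradicts Lemma \ref{LmF}. This proves the claim.

Every component of $\Gamma$ therefore covers the circle positively. The total degree is one, so $\Gamma$ is a single graph $y=\psi(x)$. Its slope satisfies $\|p\|_{W^{1,2}}\leq C\omega$, and
\[
|\psi|\leq C\Lambda+C\omega\sqrt\rho=o(Q).
\]
The piece inside $\Gamma$ is connected, by the same count as in Step 1.

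Now apply Lemma \ref{LmFl} of the Appendix. After the change of variables $y\mapsto y-w(x)$, the piece is a sheet or a junction in the sense of Section \ref{SecSlice}. For a junction, note that $|w|=o(Q)$, so the direction of the centre of the round curve changes by $o(1)$. Up to $o(1)$, this change of variables preserves both $\int|\II|^2$ on $B$ and the difference of energy between the piece and its comparison surface. Hence the inequality of Lemma \ref{LmC} holds for the original piece.

\emph{Step 3: replacement.} The part of the surface in $B$ lies in one sheet, tube or junction. We replace this piece by its comparison surface. Unless $m=3$ and the piece is twisted, we obtain $\bP'\in\cU_\eta$, by Proposition \ref{PrS}(ii). The energy decreases by at least $4\pi-7\pi/2-o(1)$.

Suppose that $m=3$ and the piece is twisted. Orient each round curve on its edge $e=vw$ as the boundary of the side containing $\Sigma_v$. A tube is twisted exactly when its two curves turn in opposite senses about the edge. A junction is twisted exactly when its curve turns in the sense opposite to that of the model junction. By Definition \ref{DfSk}, the model junctions at the two ends give the same sense. Thus the number of twisted pieces along $e$ is even.

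We replace a second twisted piece along $e$ as well, and we reverse the orientation of the part between the two. The result is again an immersed sphere of degree one over each $S_v$, so it belongs to $\cU_\eta$. The energy decreases by at least $8\pi-2\cdot7\pi/2-o(1)$.

In all cases, $J(\bP')\leq J(\bP)-\pi/2+o(1)$.

\emph{Step 4: the effect on $\hat J$.} The pieces removed and inserted have energy $O(Q^8)$. So the $q$-derivative of $F(\bP',q)-F(\bP,q)$ is $O(Q^8)$. By \eqref{drop},
\[
F(\bP',q)\leq\hat J(\bP)-\frac\pi2+o(1)+CQ^8|q|-\frac\delta{2\e}|q-q_*|^2 .
\]
Since $|q_*|^2\leq C\e\Lambda$, the sum of the last two terms is at most $CQ^8\sqrt{\e\Lambda}+C\e Q^{16}=o(1)$.
\end{proof}

\section{Skeletons for generic metrics}\label{SecGen}

Finitely many strictly stable minimal immersions $S_i:\Sp^2\to M$ persist under small changes of the metric, and depend smoothly on it. A \emph{chord} from a point $x$ in the domain of $S_i$ is a geodesic segment of positive length which leaves $S_i$ orthogonally at $x$ and ends orthogonally on some $S_j$.

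\begin{Lm}\label{LmCh}
For a residual set of nearby metrics, all chords are nondegenerate, and no point is the initial point of two different chords. \hfill$\Box$
\end{Lm}

\begin{proof}
Consider a short subarc which a geodesic segment traverses only once. We vary the metric as $e^{2t\phi}h$, where $\phi$ vanishes on the segment, has prescribed normal gradient on the subarc, and is supported in a thin tube around it. The linearized geodesic equation is the Jacobi equation with right side $D\phi$. So these variations produce arbitrary normal variations of the final position and velocity.

The spheres move too. Their variations solve their Jacobi equations, with right sides bounded by $C|D\phi|$. As the tube shrinks, with $D\phi$ bounded, these right sides tend to zero in every $L^s$ with $s<\infty$. Hence the variations of the spheres tend to zero in $C^1$, and they do not affect surjectivity. We can thus apply the parametric transversality theorem to conditions on the final position and direction. We do so three times. Note that a unit normal vector and a length make up $m$ parameters.

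\emph{Loops.} Returning to the initial point, orthogonally to the initial tangent plane, imposes $m+2$ conditions. Up to its first such return, a geodesic has a subarc traversed only once. So generically there is no such return. In particular, no chord lies on a periodic geodesic.

\emph{Nondegeneracy.} Ending orthogonally on $S_j$ imposes $m$ conditions, and transversality is equivalent to nondegeneracy. By the previous paragraph, every chord has a subarc traversed only once.

\emph{Pairs.} Two segments leaving the same point orthogonally depend on $2m-2$ parameters. Requiring both to be chords imposes $2m$ conditions. Two different chords from one point have different images, since otherwise one would be the reverse of the other, and hence a loop. So one of them has a subarc not met by the other. A variation there moves only its end, and a variation on the other chord moves the other end arbitrarily. This gives transversality, so generically there is no such pair.
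\end{proof}

\begin{Prop}\label{PrG}
For $0\neq\gamma\in\pi_2(M)$, the metrics which have a skeleton of class $\gamma$ form an open and dense set. \hfill$\Box$
\end{Prop}

\begin{proof}
Openness follows from the implicit function theorem. We prove density.

\emph{Step 1: the spheres.} If $m=3$, the theorem of Meeks and Yau \cite{MY} gives generators of the $\pi_1$-module $\pi_2(M)$ which minimize area in their classes. Each is an embedded sphere or a double cover of an embedded projective plane. Thus $\gamma$ is a finite sum of classes of stable embedded minimal spheres in $\tM$, none of them null homologous.

If $m\geq4$, we first perturb the metric so that it has three generic properties.
\begin{itemize}
\item[(a)] Every nonconstant harmonic sphere is a branched cover of an immersed minimal sphere or projective plane (Moore \cite{Mo1}).
\item[(b)] Every closed, possibly disconnected, immersed minimal surface of multiplicity one has only transverse double points as self-intersections (White \cite[Theorem 2]{W2}). For $m\geq5$ it is therefore embedded.
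\item[(c)] If $m=4$, the two tangent planes at a double point are not both complex for an orthogonal complex structure (compare \cite{Mo2}).
\end{itemize}
We include the argument for (c), since the two sheets may belong to different components. By the bumpy metrics theorem, in the form given in \cite[Section 2]{W2}, it suffices to destroy this coincidence at a double point of a given nondegenerate surface. Replace a small disc of one sheet by a nearby minimal disc through the same point, with a generic tangent plane. Interpolate on an annulus which meets no other sheet. A small conformal change supported near this annulus restores minimality.

By \cite{SU,DK}, we can write $\gamma=\sum[S_i]$, where the $S_i$ are finitely many minimal spheres in $\tM$ whose total area is the infimum of area in $\gamma$. Using (a), we replace each branched cover by copies of the underlying sphere. Then the $S_i$ are immersed, stable and not null homologous.

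Any two of them with different images are disjoint. For $m\geq5$ this is (b). For $m=4$ we use the following version of Morgan's criterion \cite{Mor}. At an intersection point, parametrize the oriented tangent planes conformally by $\Re(\mathbf a\zeta)$ and $\Re(\mathbf b\zeta')$, with $\mathbf a,\mathbf b\in\mathbb C^4$. By (c), the bilinear product $\mathbf a\cdot\mathbf b$ is nonzero. On the annulus $\{\zeta\zeta'=t,\ |\zeta|,|\zeta'|\leq1\}$ take the map $\Re(\mathbf a\zeta+\mathbf b\zeta')$, and cut off the smaller term near each boundary circle. Its Dirichlet energy equals that of the two discs, plus $-2\pi\Re(t\,\mathbf a\cdot\mathbf b)+O(|t|^2)$. For a suitable $t$, this replacement at a small scale lowers the total area in the class $\gamma$. This is a contradiction.

In every dimension we now make the spheres strictly stable. On the image of each sphere in $M$, choose a point near which the union of the images is an embedded surface. Multiply the metric by $1+t\chi\operatorname{dist}^2$, where $\operatorname{dist}$ is the distance to this surface, $\chi\geq0$ is a cut-off and $t>0$ is small. The spheres stay minimal, and unique continuation for Jacobi fields gives strict stability.

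Finally we perturb the metric as in Lemma \ref{LmCh}. Embeddedness, transversality and disjointness persist. It remains to find a tree in which the chords at each vertex are different, and which satisfies the orientation condition if $m=3$.

\emph{Step 2: infinite fundamental group.} Write $\gamma=\sum_{i=1}^n[S_i]$, allowing repetitions, and fix an odd number $s\geq\max(n,3)$. Choose pairwise disjoint translates $C_1,\dots,C_s$ of $S_1$ by deck transformations, disjoint from all the $S_i$.

If $m=3$, we choose them nested. This is possible because each translate separates $\tM$ into two unbounded components, so we may take $C_{i+1}$ on the side of $C_i$ which does not contain its predecessors. We orient each $C_i$ towards this side.

Consider the path with the $2s$ vertices
\[
C_1,\ -C_2,\ \dots,\ C_s,\ -C_1,\ C_2,\ \dots,\ -C_s,
\]
joined by shortest geodesics. Each $C_i$ occurs once with each sign, so the total class is zero. For $m=3$ the alternation of signs is exactly the orientation condition. Now attach $S_i$ by a shortest geodesic to $C_i$ or to $-C_i$. For $m=3$, exactly one of these choices satisfies the orientation condition, and we take that one. The neighbours of each vertex are pairwise disjoint spheres, so the chords at that vertex are different.

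\emph{Step 3: finite fundamental group.} Since $\pi_2(M)\neq0$, we have $m\geq4$. Write $\gamma=\sum n_i[S_i]$ with pairwise disjoint spheres $S_i$. We claim that each $S=S_i$ has a chord to itself in $\tM$.

Let $\mathcal P$ be the space of triples $(x,c,x')$, where $c$ is an $H^1$ path in $\tM$ from $S(x)$ to $S(x')$. It is connected, because $\tM$ is simply connected. The energy on $\mathcal P$ satisfies the Palais--Smale condition. The map $S$ does not factor through a projective plane in $\tM$, since $[S]\neq0$. So the zero set of the energy is a nondegenerate critical manifold, made of the diagonal $\Sp^2$ and finitely many points.

If there were no chord, $\mathcal P$ would deformation retract onto this zero set. By connectedness, the zero set would be the diagonal. The diagonal is a section of the fibration $(x,c,x')\mapsto x$, whose fibre is the homotopy fibre of $S$. Thus $S:\Sp^2\to\tM$ would be a weak homotopy equivalence. This is impossible, since $H_m(\tM)\neq0$, and the claim follows.

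Take $|n_i|+2$ copies of $S_i$, with orientations adding up to $n_i$, and join them in a row by copies of this chord. Join the last copy of $S_i$ to the first copy of $S_{i+1}$ by a shortest geodesic. A geodesic segment differs from its reverse, so the chords at each vertex are different.
\end{proof}

\section{Proof of the existence theorems}\label{SecEx}

We use the regularity theorem of Mondino and Rivi\`ere \cite[Theorem 2, Remark 4 and the Appendix]{MR}. It states that a conformal weak immersion of a disc which is critical for $W+\lambda A$, under compactly supported variations in $W^{2,2}\cap W^{1,\infty}$, is smooth and solves \eqref{EL}.

\medskip
\noindent{\bf Proof of Theorem \ref{ThSk}.}
Fix a small $\e$ and take a minimizing sequence for $\hat J$ in $\cU_\eta$. Its terms are eventually low, so they lie in $\mathcal N_{\eta/2}$ by Proposition \ref{PrS}(ii).

For all sufficiently small $\e$, alternative (a) of Lemma \ref{LmK} in the Appendix cannot occur. Otherwise, along some sequence $\e\to0$, we could choose immersions with $\hat J\leq\mu_\e+\e$ which satisfy the hypothesis of Proposition \ref{PrC}. That proposition would then give elements of $\cU_\eta$ with $\hat J<\mu_\e$.

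Thus a subsequence converges to a conformal weak immersion $\bP$ into $\mathcal N_\eta$, in the class $\sum[S_v]$. Lower semicontinuity for each $q$ gives $\hat J(\bP)\leq\mu_\e$. By Lemma \ref{LmA}, every weak immersion into $\mathcal N_\eta$ in this class has $\hat J\geq\mu_\e$. So $\bP$ minimizes $\hat J$ among these weak immersions. Its smooth approximations are low, so $F(\bP,\cdot)$ is strictly concave and has a unique maximum point $q_*$.

Let $\bP_t$ be a variation of $\bP$ in $W^{2,2}\cap W^{1,\infty}$. The function $F(\bP_t,q)$ is $C^1$ in $(t,q)$. Since $q_*$ is unique, the maximum over $q$ is differentiable at $t=0$, and
\[
0=\frac d{dt}\Big|_{t=0}\hat J(\bP_t)=\frac d{dt}\Big|_{t=0}J(\varphi_{q_*}\circ\bP_t).
\]
Hence $\varphi_{q_*}\circ\bP$ is critical for $W+\lambda A$, with $\lambda=1/(4\e^2)$, under all variations. We parametrize it conformally \cite[Proposition 2]{MR}. By the regularity theorem it is a smooth immersion, and its projection $\bP_\lambda$ to $M$ solves \eqref{EL} and belongs to $\gamma$.

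As $\e\to0$ we have $q_*\to0$, and the Hausdorff convergence follows from Proposition \ref{PrS}(ii). By the proof of part (iv) of that proposition, the parts $\varphi_{q_*}\Sigma_v^-$ have area $a_v+O(\e^2\Lambda)$ and $\int|\II|^2=O(\Lambda)$. The rest has area $(2\pi\ell+o(1))\e$ and $\int|\II|^2=(2\pi\ell+o(1))/\e$. This gives the two expansions. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{ThGen}.}
Combine Proposition \ref{PrG} with Theorem \ref{ThSk}. For large $\lambda$ we have $\bH\not\equiv0$, so \eqref{EL} shows that different multipliers give different surfaces. The last assertion follows because $\pi_2(M)$ is countable. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{ThAll}.}
The class contains a smooth immersion $S$. For $m\geq4$ this holds by general position. For $m=3$ it follows from the Smale--Hirsch theorem, since $\tM$ is parallelizable. Regard $S$ as the zero section of its normal disc bundle $\mathcal N_\eta$, with the pulled back metric.

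Choose increasing finite sets $P_n\subset S$ with dense union. Let $\mathcal V_n$ be the set of smooth immersions $\Sp^2\to\mathcal N_\eta$ which are homologous to $S$, have area less than $A(S)+\eta$, and contain $P_n$ in their image. Put $I:=W+\lambda A$.

Consider any sequence $\vec\Psi_n\in\mathcal V_n$ with $I(\vec\Psi_n)\leq I(S)+1/n$. By the bubble tree theorem recalled in the proof of Lemma \ref{LmK}, a subsequence converges to a tree of branched spheres whose image contains $S$. Its varifold is $S+V$, where $V$ is an integral varifold of area at most $\eta$. Sheets of $W^{2,2}$ immersions have the same second fundamental form almost everywhere on their intersection. Hence $V$ has square integrable mean curvature, and lower semicontinuity gives $I(S)+I(V)\leq I(S)$.

In a Euclidean isometric embedding, the Willmore energy of $V$ is therefore at most $(|\lambda|+C)\eta$. For small $\eta$ this is less than $4\pi$, so $V=0$ by Simon's monotonicity formula \cite{Si}. Thus the images of the $\vec\Psi_n$ converge to $S$, and their areas and Willmore energies converge to those of $S$. By the Gauss equation, $\int|\II|^2$ converges as well. By local lower semicontinuity, it cannot concentrate at a point.

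It follows that, for a fixed large $n$, every element of $\mathcal V_n$ with $I\leq I(S)+1/n$ has three properties. It lies in $\mathcal N_{\eta/2}$, its area is less than $A(S)+\eta/2$, and $\int|\II|^2<1$ in every ball of radius $1/n$. Since $S\in\mathcal V_n$, Lemma \ref{LmK} shows that a minimizing sequence for $I$ in $\mathcal V_n$ subconverges to a conformal weak immersion $\bP$ through $P_n$, with $I(\bP)\leq\inf_{\mathcal V_n}I$.

Choose one preimage of each point of $P_n$. A small variation of $\bP$ supported away from these preimages can be approximated as in Lemma \ref{LmA}. The approximations can be made to pass through $P_n$ by ambient diffeomorphisms tending to the identity. So $\bP$ is critical for all such variations, and the regularity theorem applies outside this finite set. \hfill$\Box$

\section{Appendix}

\subsection{Flattening the boundary data}

We use the notation of Section \ref{SecSlice}, with $\e=1$, and we write $D_\rho:=\{|x|\leq\rho\}$.

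\begin{Lm}\label{LmFl}
Let $Q\to\infty$, let $\rho$ be comparable to $Q^4$, and put $\omega^2:=Q/\rho$. Let $\Gamma$ be a graph $y=\psi(x)$ over $\partial D_\rho$, with tangent planes of slope $p$ such that $\|p\|_{W^{1,2}}\leq C\omega$. There is a harmonic map $w:D_\rho\to\R^{m-2}$ with
\[
|w|\leq\sup|\psi|,\qquad|\nabla w|+|\nabla^2w|\leq C\omega,
\]
such that $\Psi(x,y):=(x,y-w(x))$ makes $\Gamma$ flat.

Let $\Sigma$ be an oriented immersed surface over $D_\rho$, bounded by $\Gamma$ and possibly by one further curve of bounded length on which $|y|\leq CQ$. If one of $\Sigma$ and $\Psi\Sigma$ satisfies a bound of the form \eqref{excQ}, so does the other. In that case
\[
E(\Sigma)=E(\Psi\Sigma)+\frac12\int_{D_\rho}|\nabla w|^2+o(1),
\]
and $\Psi$ changes $\int|\II|^2$ over any part of $\Sigma$ by $o(1)$. \hfill$\Box$
\end{Lm}

\begin{proof}
Let $w(x)$ be the harmonic extension of $\psi$, evaluated at $(1-1/\rho)x$. Write $\psi=\sum\psi_ne^{in\theta}$ and $k_n:=|n|/\rho$. The hypothesis gives $\rho\sum(k_n^2+k_n^4)|\psi_n|^2\leq C\omega^2$, and the boundary coefficients of $w$ are $(1-1/\rho)^{|n|}\psi_n$. The Cauchy--Schwarz inequality gives the pointwise bounds on the derivatives. Parseval's identity gives
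\[
\|\psi-w\|_{W^{2,2}(\partial D_\rho)}+\|\nabla w\|_{W^{1,2}(\partial D_\rho)}+\|\nabla^2w\|_{L^2(D_\rho)}\leq C\omega,
\]
as well as $\int_{D_\rho}|\nabla w|^2\leq CQ$. In particular $\Psi\Gamma$ is flat.

Since $1-\langle\xi,\xi_0\rangle=\frac12|\xi-\xi_0|^2$, on a surface satisfying \eqref{excQ} every function $\phi(x)\geq0$ obeys
\[
\int\phi\leq\int_{D_\rho}\phi+CQ\sup\phi .
\]
Under $\Psi^{\pm1}$, the tangent plane changes by $O(|\nabla w|)$, and $|\II|$ changes by $O(\omega|\II|+|\nabla^2w|)$. So the bound \eqref{excQ} is preserved, and $\int|\II|^2$ changes by $O(\omega Q)=o(1)$.

It remains to compare the areas. On a tangent plane $\xi$ of $\Psi\Sigma$, the Jacobian of $\Psi^{-1}$ is
\[
1+\Omega(\xi)+\tfrac12|\nabla w|^2\langle\xi,\xi_0\rangle+O\big(\omega(|\xi-\xi_0|^2+|\nabla w|^2)\big),
\]
where $\Omega:=\sum_\alpha dy^\alpha\wedge*dw^\alpha$. Since $w$ is harmonic, $\Omega=d(\sum y^\alpha*dw^\alpha)$. By Stokes' theorem, its integral is $O(\omega^2+\omega Q)$. The next term integrates to $\frac12\int_{D_\rho}|\nabla w|^2+O(\omega^2)$, and the error term integrates to $O(\omega Q)$.
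\end{proof}

\subsection{Compactness and approximation of weak immersions}

Here $\e$ is fixed, and we embed a neighbourhood of $\overline{\mathcal N_\eta}$ isometrically in a Euclidean space. In Euclidean targets, the thresholds in the next lemma are those of Kuwert and Li \cite[Theorem 5.1]{KL}.

\begin{Lm}\label{LmK}
Let $\bP_i:\Sp^2\to\mathcal N_\eta$ be smooth immersions in a fixed nonzero homology class, with bounded area and bounded $\int|\II|^2$. Then one of the following holds.
\begin{itemize}
\item[{\rm (a)}] There is a point $x$ such that $\limsup_i\int_{\bP_i^{-1}(B_r(x))}|\II|^2\geq\vartheta_m$ for every $r>0$.
\item[{\rm (b)}] There is a conformal weak immersion $\bP$ in the same class such that, along a subsequence, the images and the areas converge to those of $\bP$. The functionals $W$ and $J(\varphi_q\circ\,\cdot\,)$ are lower semicontinuous along this subsequence. \hfill$\Box$
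\end{itemize}
\end{Lm}

\begin{proof}
We use the bubble tree theorem of \cite[Theorem 1 and the description following it]{CL} and \cite{MR2}. It gives a subsequence converging to a finite tree of branched conformal $W^{2,2}$ spheres, in the following sense.
\begin{itemize}
\item The images converge in Hausdorff distance, and the areas converge.
\item On each sphere, outside a finite set, conformal reparametrizations converge weakly in $W^{2,2}_{loc}$, with locally bounded conformal factors.
\item Remove discs of radius $r$ about the exceptional points. The rest of the domain of $\bP_i$ then consists of planar domains $P$, whose images have diameter and area $o(1)$ as $i\to\infty$ and then $r\to0$.
\end{itemize}

At an exceptional point, the limit has conformal factor $(\theta-1)\log|\zeta|$ plus a function in $C^0\cap W^{1,2}$, where $\theta\geq1$ is an integer \cite[Theorem 3.1]{KL}. On the annulus of radii $r$ and $2r$ we have $\int|\II|^2=o(1)$. Averaging over its circles, we can choose the corresponding boundary curve of $P$ so that
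\[
\int k_g\,dl=2\pi\theta+o(1),\qquad\int|\II|\,dl=o(1).
\]
If $P$ has $n$ boundary curves, with multiplicities $\theta_1,\dots,\theta_n$, the Gauss--Bonnet theorem gives
\[
\int_PK_g=2\pi\Big(2-n-\sum\theta_j\Big)+o(1).
\]

We have $|\II|^2\geq-2K_g-C$. So $P$ carries at least $8\pi-o(1)$ of $\int|\II|^2$, unless $n=1$ and $\theta_1\leq2$. If $n=1$ and $\theta_1=2$, it carries at least $4\pi-o(1)$. This last case is impossible for $m=3$. Indeed, in normal coordinates the Gauss map sends $\partial P$ to a curve of length $o(1)$ in the unit sphere. So $\int_PK_g\in4\pi\mathbb Z+o(1)$, whereas the formula above gives $-2\pi+o(1)$.

Thus, if (a) fails, every $P$ is a disc of multiplicity one. The tree then consists of one unbranched sphere. It lies in the same homology class, because the images of the $P$ are small. Away from the exceptional points, the integrands are convex quadratic functions of the second derivatives, with bounded coefficients which converge almost everywhere. The domains $P$ contribute at least $-o(1)$. This gives the lower semicontinuity.
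\end{proof}

The last lemma is standard; compare \cite[Section 2]{KL} and the Appendix of \cite{MR}.

\begin{Lm}\label{LmA}
Every weak immersion is a $W^{2,2}$ limit of smooth immersions whose differentials are uniformly bounded and uniformly nondegenerate. Along such a sequence $A$ and $W$ converge, and $J(\varphi_q\circ\,\cdot\,)$ converges uniformly in $q$. \hfill$\Box$
\end{Lm}

\begin{proof}
Mollify, and project back to the target. Since $d\bP\in W^{1,2}$, the Poincar\'e inequality shows that its mean oscillation on small discs tends uniformly to zero. So at every point the mollified differential is close to a value of $d\bP$ at a nearby point. This gives the uniform bounds. The convergence of the functionals follows from strong $W^{2,2}$ convergence.
\end{proof}

\end{document}
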